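\documentclass[twoside, 11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[sort&compress, numbers]{natbib}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\sphere}{\mathrm{S}}
\newcommand{\hplane}{\mathrm{H}}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{A Short Proof of Uniqueness in Ordinal Internal Unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Arias-Castro, Berenfeld and Kane that, in a continuum model, preference rankings determine individuals and objects up to a similarity transformation. The proof rests on inverting a single matrix. It also settles the case of two intersecting open sets, which was left open, and corrects the statement in two boundary cases.
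\end{abstract}

\section{Introduction}
\label{sec:introduction}

{\em Ordinal multidimensional scaling (MDS)} is the task of placing items in a Euclidean space when only comparisons between their distances are known. In {\em internal unfolding}, which goes back to work in Psychometrics by \citet{coombs} and \citet{bennett}, the items are of two kinds, individuals and objects, and each individual ranks the objects from nearest to farthest. In {\em external unfolding}, the objects have already been placed and only the individuals remain to be located.

Whether such data determine the positions was studied for MDS by \citet{shepard}, who replaced the finite set of items with a continuum, and later by \citet{klein} and \citet{arias}. The corresponding theory for unfolding is due to \citet{abk}, and was recently carried over to the sphere by \citet{coda}.

\subsection{Contribution and Content}
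Our subject is the main theorem of \cite{abk}, Theorem~4.5 there, which says roughly the following.
\begin{quote}
{\em If the individuals and the objects fill overlapping regions, then the rankings determine the individuals up to a similarity transformation, and under a convexity assumption they determine the objects as well.}
\end{quote}
The only proof we know of is the original one. It compares the true configuration with a competing one, given by a map $f$ on the individuals and a map $g$ on the objects. A chain of six lemmas shows that $f$ preserves affine dimension (by a shattering argument and a descending induction), that $g$ preserves hyperrectangles, that it preserves lines and parallelism, that it is additive, that it is odd, and finally that $f = g$ on a ball. The uniqueness theorem for ordinal MDS \cite{klein, arias} is then invoked to identify this common map.

We replace the whole chain, and the appeal to the MDS theorem, with a direct derivation of the identity
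\[
g(x+u) + g(x-u) = 2 f(x).
\]
This is Lemma~\ref{lem:midpoint}, whose proof is a few lines of linear algebra. Adding two consequences of the identity gives $f = g$, at which point it becomes Jensen's functional equation. Two ideas are retained from \cite{abk}: following the vertices of a hyperrectangle under $g$, and working on a ball before extending outward. No result from that paper, or from any other, is used.

Our statement, Theorem~\ref{thm:main}, goes beyond the original in that it recovers every interior object with no convexity assumption. This answers the question about open sets raised in \cite[Rem~4.13]{abk}. It also makes two corrections, both forced by counterexamples. The dimension must be at least two, as is tacitly assumed in \cite{abk}. And when the set of objects is only assumed to be convex, one object on its boundary, outside the set of individuals, may fail to be determined. Everything else asserted in \cite[Th~4.5]{abk} is proved here.

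Sections~\ref{sec:external} and~\ref{sec:mds} each contain one elementary lemma, which is all that we need about external unfolding and MDS, respectively. The theorem is stated and proved in Section~\ref{sec:internal}. Section~\ref{sec:discussion} contains some closing comments.

\subsection{Notation}
We write $\ball(x,r)$ and $\sphere(x,r)$ for the open ball and the sphere of $\bbR^p$ with center $x$ and radius $r$. The bisector of two distinct points $z, z'$ is the hyperplane $\hplane(z,z') := \{x : \|x-z\| = \|x-z'\|\}$. The orthogonal reflection in that hyperplane, which exchanges $z$ and $z'$, is denoted $\sigma_{z,z'}$. A similarity transformation is an affine map of $\bbR^p$ that multiplies all distances by the same positive constant.

\section{External Unfolding}
\label{sec:external}

An individual can be located once a ball of objects is in place \cite[Th~2.1]{abk}. We need the following version, which involves only ties. As in the spherical case \cite{coda}, one well-chosen bisector is enough.

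\begin{lemma}
\label{lem:external}
Let $\cB$ be an open ball of $\bbR^p$ with $p \ge 2$. For any two distinct points $x, x' \in \bbR^p$, there are $y, y' \in \cB$ that are equidistant from $x$ but not from $x'$.
\end{lemma}

\begin{proof}
Take $z \in \cB$ off the line through $x$ and $x'$. Since $x - z$ and $x' - z$ are linearly independent, some vector $v$ is orthogonal to the first and not to the second. Scale $v$ so that $z \pm v \in \cB$, and take these two points.
\end{proof}

\section{Multidimensional Scaling}
\label{sec:mds}

The work in the uniqueness theorem for ordinal MDS, as proved in \cite{arias}, lies in showing that a map preserving comparisons is continuous and preserves midpoints. We need only the easy step that comes afterwards. It is the classical fact that bounded solutions of Jensen's equation are affine (see, e.g., \cite{aczel}), and we include the usual argument.

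\begin{lemma}
\label{lem:jensen}
Let $\cB = \ball(0,1)$, and let $h : \cB \to \bbR^p$ be a bounded function such that
\[
h(y) + h(y') = 2 h\big(\tfrac12(y+y')\big), \quad \text{for all } y, y' \in \cB.
\]
If $\|h(y) - h(0)\|$ is a positive constant for $y \in \sphere(0,1/2)$, then $h$ coincides on $\cB$ with a similarity transformation.
\end{lemma}

\begin{proof}
We may assume that $h(0) = 0$, so that $h(y) = 2h(y/2)$. Then $h$ extends to $\bbR^p$ by $A(y) := 2^k h(2^{-k} y)$, where $k \ge 0$ is any integer such that $2^{-k} y \in \cB$. Taking $k$ large,
\[
A(y) + A(y') = 2^{k+1} h\big(2^{-k-1}(y+y')\big) = A(y+y').
\]
In particular, $\|A(y)\| = \|A(ny)\|/n \le \sup\|h\|/n$ when $\|y\| < 1/n$. Thus $A$ is additive and continuous, hence linear. The last assumption then gives $\|A(y)\| = \lambda \|y\|$ for all $y$, with $\lambda > 0$.
\end{proof}

\section{Internal Unfolding}
\label{sec:internal}

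We now turn to the situation where neither the individuals nor the objects have been placed.

\subsection{Discrete Setting}
Individuals $x_1, \dots, x_m \in \bbR^p$ each rank objects $y_1, \dots, y_n \in \bbR^p$ by distance. A second configuration $x'_1, \dots, x'_m; y'_1, \dots, y'_n$ produces the same rankings when
\[
\|x_i - y_k\| < \|x_i - y_l\| \iff \|x'_i - y'_k\| < \|x'_i - y'_l\|, \quad \text{for all } i, k, l.
\]
In the absence of ties, this holds for every small perturbation of the first configuration, so that uniqueness can only be expected in a limit.

\subsection{Continuous Setting}
In the limit model of \cite{abk}, the individuals and the objects form sets $\cX, \cY \subset \bbR^p$, and the second configuration is a pair of functions $f : \cX \to \bbR^p$ and $g : \cY \to \bbR^p$ such that, for all $x \in \cX$ and $y, y' \in \cY$,
\begin{equation}
\label{order}
\|x-y\| < \|x-y'\| \iff \|f(x)-g(y)\| < \|f(x)-g(y')\|.
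\end{equation}
Applying this to $(y,y')$ and to $(y',y)$, we see that ties are preserved as well:
\begin{equation}
\label{ties}
\|x-y\| = \|x-y'\| \iff \|f(x)-g(y)\| = \|f(x)-g(y')\|.
\end{equation}
We assume nothing else of $f$ and $g$. (In \cite{abk} they are taken to be injective.)

\begin{theorem}
\label{thm:main}
Suppose that $p \ge 2$, that $\interior(\cX \cap \cY) \ne \emptyset$, and that $(f,g)$ satisfies \eqref{order}. Then there is a similarity transformation $L$ such that the following hold.
\begin{enumerate}[label={\rm(\roman*)}, itemsep=0pt]
\item $f = L$ on $\cX$.
\item If $\cX$ contains the convex hull of $\cY$, then $g = L$ on $\cY$.
\item In all cases, $g = L$ on $\interior \cY$.
\item If $\cY$ is convex, then $g = L$ on $\cY$ with at most one exceptional point. Such a point is not in $\cX$, and is a farthest point of $\cY$ from every point of $\interior(\cX \cap \cY)$.
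\end{enumerate}
In particular, under the assumption of either {\rm (ii)} or {\rm (iv)}, $f$ and $g$ agree wherever both are defined.
\end{theorem}

We begin with the main step. Its proof shows that $g$ sends the vertices of a hyperrectangle centered at $x$ to those of a non-degenerate parallelepiped. The latter are equidistant from $f(x)$, which must therefore be their center.

\begin{lemma}
\label{lem:midpoint}
Suppose that $(f,g)$ satisfies \eqref{ties}. If $u \ne 0$ and $\cX \cap \cY$ contains the closed ball with center $x$ and radius $\|u\|$, then $g(x+u) + g(x-u) = 2f(x)$.
\end{lemma}

\begin{proof}
Translating each of the two configurations, we may assume that $x = 0$ and $f(0) = 0$. Using an orthonormal basis in which no coordinate of $u$ vanishes, write $u = u_1 + \dots + u_p$ with the $u_j$ nonzero and mutually orthogonal. For $s \in \{-1,1\}^p$, let $y_s := s_1 u_1 + \dots + s_p u_p$. The points $u_j$ and $y_s$ are in the ball, and
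\[
\|y_s\| = \|u\|, \qquad \|u_j - y_s\|^2 = \|u\|^2 + (1 - 2s_j)\|u_j\|^2.
\]
By \eqref{ties} for the individual $0$, the vectors $g(y_s)$ all have the same norm. Given this, \eqref{ties} for the individual $u_j$ reads
\[
s_j = t_j \iff \langle f(u_j), g(y_s) \rangle = \langle f(u_j), g(y_t) \rangle.
\]
In other words, $\langle f(u_j), g(y_s) \rangle = b_j (a_j + s_j)$ for some numbers $a_j$ and $b_j \ne 0$ that do not depend on $s$. If $W$ is the $p \times p$ matrix with rows $f(u_j)/b_j$, this says that $W g(y_s) = a + s$ for all $s$. The range of $W$ contains all the differences $s - t$, so $W$ is invertible, and
\[
g(y_s) = c + W^{-1} s, \qquad c := W^{-1} a.
\]
Hence $0 = \|g(y_s)\|^2 - \|g(y_{-s})\|^2 = 4 \langle c, W^{-1} s \rangle$ for all $s$. The vectors $W^{-1}s$ span $\bbR^p$, so $c = 0$. Taking $s = (1, \dots, 1)$, we get $g(u) + g(-u) = 0$.
\end{proof}

Once the individuals are in place, the objects will be located by means of the following observation.

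\begin{lemma}
\label{lem:reflection}
Suppose that $(f,g)$ satisfies \eqref{ties} and that $f = {\rm id}$ on $\cX$. If $y, y' \in \cY$ are distinct and $\hplane(y,y')$ meets $\interior \cX$, then $g(y') = \sigma_{y,y'}(g(y))$.
\end{lemma}

\begin{proof}
Some point of $\cX$ is off $\hplane(y,y')$, so $g(y) \ne g(y')$ by \eqref{ties}. By \eqref{ties} again, $\hplane(g(y),g(y'))$ contains $\hplane(y,y') \cap \interior \cX$, which is non-empty and open in $\hplane(y,y')$. The two hyperplanes are therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We are free to apply a similarity transformation to either configuration. We may thus assume that $\ball(0,2) \subset \cX \cap \cY$. With $\cB := \ball(0,1)$, Lemma~\ref{lem:midpoint} gives
\begin{equation}
\label{midpoint}
g(y) + g(y') = 2 f\big(\tfrac12(y+y')\big), \quad \text{for all distinct } y, y' \in \cB.
\end{equation}
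Fix $x \in \cB$, take $v \ne 0$ such that $x \pm 2v \in \cB$, and let $g_k := g(x + kv)$ for $|k| \le 2$. By \eqref{midpoint},
\[
g_0 + g_1 = g_{-1} + g_2, \qquad g_0 + g_{-1} = g_1 + g_{-2}.
\]
Adding these, $2 g_0 = g_2 + g_{-2} = 2f(x)$. Hence $f = g$ on $\cB$, and \eqref{midpoint} is Jensen's equation for $g$. By \eqref{order} and \eqref{ties} for the individual $0$, the quantity $\|g(y) - g(0)\|$ is a strictly increasing function of $\|y\|$ on $\ball(0,2)$. It is therefore bounded on $\cB$ and equal to a positive constant on $\sphere(0,1/2)$. By Lemma~\ref{lem:jensen}, $f$ and $g$ coincide on $\cB$ with a similarity transformation $L$. Composing both with $L^{-1}$, we assume from now on that $f = g = {\rm id}$ on $\cB$.

\medskip
(i) If $f(x) \ne x$ for some $x \in \cX$, then Lemma~\ref{lem:external} provides two points of $\cB$ that are equidistant from $x$ but not from $f(x)$, contradicting \eqref{ties}. So $f = {\rm id}$ on $\cX$, and Lemma~\ref{lem:reflection} is available.

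\medskip
(ii) Let $y \in \cY$ be nonzero. The bisector $\hplane(0,y)$ contains $y/2$, which lies in the open set $\frac12(y + \cB) \subset \cX$. By Lemma~\ref{lem:reflection}, $g(y) = \sigma_{0,y}(g(0)) = \sigma_{0,y}(0) = y$.

\medskip
(iii) Let $y \in \interior \cY$ and suppose that $w := g(y) \ne y$. Take $x \in \cB$ off the line through $y$ and $w$. Identify the plane $\cP$ through $x, y, w$ isometrically with $\bbC$, in such a way that $x = 0$ and $y > 0$. Then $w$ is not real. For small $\theta > 0$, the points $y$ and $y_\pm := e^{\pm i\theta} y$ are distinct and in $\cY$, and their three bisectors pass through $x \in \interior \cX$. The corresponding reflections preserve $\cP$, where they act by
\[
\sigma_{y,y_\pm}(z) = e^{\pm i\theta} \bar z, \qquad \sigma_{y_+,y_-}(z) = \bar z.
\]
Lemma~\ref{lem:reflection} gives $g(y_\pm) = e^{\pm i\theta} \bar w$, and then also $g(y_-) = \overline{g(y_+)} = e^{-i\theta} w$. Hence $w = \bar w$, a contradiction.

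\medskip
(iv) As $\cY$ is convex with non-empty interior, $\interior \cY$ is connected and dense in $\cY$. Let $\cU := \interior(\cX \cap \cY)$, and suppose that $g(y) \ne y$ for some $y \in \cY$. By (iii), $y \notin \interior \cY$.

Take $x \in \cU$ off the hyperplane $\hplane(y, g(y))$. No $y' \in \interior \cY$ satisfies $\|x - y'\| = \|x - y\|$, since \eqref{ties} and (iii) would then give $\|x - g(y)\| = \|x - y'\| = \|x - y\|$. So $\interior \cY$ avoids the sphere $\sphere(x, \|x-y\|)$ and contains its center, and must lie inside it. By density, in both $y'$ and $x$,
\[
\|x - y'\| \le \|x - y\|, \quad \text{for all } x \in \cU \text{ and } y' \in \cY.
\]
There is at most one such $y$, as the bisector of two of them would contain the open set $\cU$. Finally, if $y$ were in $\cX$, then \eqref{order} for the individual $y$ would give $0 < \|y - g(y)\| < \|y - y'\|$ for all $y' \in \interior \cY$, contradicting the density of $\interior \cY$ in $\cY$.
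\end{proof}

The next two remarks show that both corrections to \cite[Th~4.5]{abk} are necessary, even for injective $f$ and $g$.

\begin{remark}
The theorem fails for $p = 1$. Take $\cX = \cY = [-1,1]$ and $g = {\rm id}$, and let $f = {\rm id}$ except that $f(1) = 2$. The points $1$ and $2$ rank the objects in the same way, so \eqref{order} holds. Both convexity assumptions are met, yet $f$ is neither a similarity transformation nor equal to $g$. (In \cite{abk}, the condition $p \ge 2$ enters through the choice of three non-collinear points in the proof of Theorem~2.1.) The first paragraph of our proof is valid for $p = 1$. It shows that, on any open interval contained in $\cX \cap \cY$, the functions $f$ and $g$ agree with a common similarity transformation near each point, and hence throughout the interval.
\end{remark}

\begin{remark}
The exceptional point in (iv) can occur. Let $\cX = \ball(0,1)$, let $e$ be a unit vector, and let $\cY$ be the convex hull of $\cX \cup \{4e\}$. Take $f = {\rm id}$, and let $g = {\rm id}$ except that $g(4e) = 5e$. Any $x \in \cX$ is within distance $2$ of every point of $\cX$, and at distance more than $3$ from $4e$. By convexity of the norm, and because $\langle x, e \rangle < 1$,
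\[
\|x - y\| < \|x - 4e\| < \|x - 5e\|, \quad \text{for all } y \in \cY \setminus \{4e\}.
\]
Every individual thus ranks the object $4e$ last in both configurations, and \eqref{order} holds. So the conclusion of \cite[Th~4.5]{abk} for convex $\cY$ is true if read as $f = g$ on $\cX \cap \cY$, but can fail at one point if read as $g = L$ on $\cY$, which is the form it takes in \cite[Lem~4.4]{abk}. (The proof of that lemma treats $s y/\|y\|$ as a point of the segment from $0$ to $y$ for negative values of $s$.) By (iii) and (iv), there is no exception when $\cY$ is open or unbounded.
\end{remark}

\section{Discussion}
\label{sec:discussion}

\paragraph{The role of the dimension}
Any proof has to use the fact that the two configurations lie in spaces of the same dimension, since the maps $f(x) = (x,0)$ and $g(y) = (y,1)$ into $\bbR^{p+1}$ satisfy \eqref{order} and agree nowhere. In \cite{abk} this is done by controlling the affine dimension of the image under $f$ of every subset of a ball. Here it comes down to the matrix $W$ being square.

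\paragraph{Other variants}
Taking $\cX = \cY$ and $f = g$ in Theorem~\ref{thm:main} shows that, for $p \ge 2$, a map that preserves triadic comparisons on a set with non-empty interior is a similarity transformation. This form of the uniqueness theorem for ordinal MDS is thus a consequence of our proof rather than an ingredient. We have not revisited the results of \cite{abk} that allow strict comparisons to become ties, or those in the discrete asymptotic setting. Lemma~\ref{lem:midpoint} relies on exact ties and on both directions of \eqref{ties}, and does not apply to them as it stands.

\end{document}
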